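\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array,enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Portraits with a critical $4$-cycle]{Portraits of quadratic maps with a critical $4$-cycle, without machine computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Periodic point, critical point, descent, Chabauty's method}
\subjclass{Primary 37P05; Secondary 11G30}

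\begin{document}

\begin{abstract}
Dunaisky and Krumm gave a conditional classification of the graphs of rational pre-periodic points of quadratic rational maps with a critical point of period four. Their proof relies on computer algebra at every stage. We give a proof that can be checked by hand. Two elementary invariants replace the calculations with the moduli space and with trace curves, and a single observation about units modulo $2$ bounds the Mordell--Weil ranks of the four hyperelliptic Jacobians involved. Of the three curves whose rational points are assumed known in the original theorem, only two are needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $\phi\in\Qbar(x)$ be a rational function of degree two, viewed as a self-map of $\PP^1$. It is ramified at exactly two points, its \textbf{critical points}. A point is $n$\textbf{-periodic} if it lies on a cycle of exact length $n$, and is \textbf{pre-periodic of type} $(m,n)$ if its orbit first meets such a cycle after $m$ steps. When $\phi\in\Q(x)$, the rational pre-periodic points, joined by the arrows $P\to\phi(P)$, form a directed graph $G(\phi,\Q)$ called the \textbf{portrait} of $\phi$.

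Throughout, \textbf{conjugate} means conjugate by a M\"obius transformation. The M\"obius transformations commuting with $\phi$ form the group $\Aut(\phi)$. The \textbf{field of moduli} $\Q_\phi$ is the fixed field of those elements of $\operatorname{Gal}(\Qbar/\Q)$ that preserve the conjugacy class of $\phi$.

\subsection{Quadratic maps with a critical cycle}
The uniform boundedness conjecture of Morton and Silverman \cite{MS} predicts that quadratic maps over $\Q$ have only finitely many portraits. For maps with an $n$-periodic critical point, conditional lists were obtained by Poonen \cite{Poonen} for $n=1$, by Canci and Vishkautsan \cite{CV} for $n=2$, and by Vishkautsan \cite{V} for $n=3$. Examples with $n=4$ are tabulated in \cite{CV}, and the classification in that case is the main theorem of Dunaisky and Krumm \cite[Theorem 1.1]{DK}. Theirs is the only earlier proof we know of.

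\subsection{Main result}
Let I1 be a $4$-cycle in which three of the vertices each receive an arrow from an extra vertex, which we call a \textbf{leaf}. The predecessor of the fourth vertex is the \textbf{critical vertex}. Let I2 be obtained from I1 by adding two vertices that map to the leaf at the critical vertex. Writing $\Gamma_n$ for an $n$-cycle with a leaf at every vertex, put
\[\mathrm{I3}=\mathrm{I1}\sqcup\Gamma_2,\qquad \mathrm{F1}=\mathrm{I1}\sqcup\Gamma_1,\qquad \mathrm{F2}=\mathrm{I2}\sqcup\Gamma_2.\]
These are the five portraits of \cite{DK}.

As we recall in \S\ref{normal_section}, the maps with a critical $4$-cycle are, up to conjugacy,
\begin{equation}\label{ft}
f_t(z)=\frac{(z-\rho)(z-b)}{z^2},\qquad \rho=\frac1{1+t},\quad b=\frac{t-1}{t},\quad t\ne0,\pm1.
\end{equation}
The coordinate $z/(z-b)$, which sends $b$ to $\infty$, turns $f_t$ into the map called $\phi_t$ in \cite{DK}. That paper assumes that the rational points found by a search on three curves are the only ones. Two of the curves are $Y_1(2,2)$, of genus six, and $Y(2,\infty)$, of genus five. They parametrize the pairs $(t,z)$ such that $z$ has type $(2,2)$, respectively such that $f_t^2(z)=b$, and their known points all have $t\in\{0,\pm1\}$. The assumption on these two curves thus gives:
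\begin{equation}\label{hyp}\tag{$\ast$}
\parbox{0.82\textwidth}{for $t\in\Q\setminus\{0,\pm1\}$, the map $f_t$ has no rational point of type $(2,2)$, and the equation $f_t^2(z)=b$ has no rational solution.}
\end{equation}
We make no assumption about the third curve.

\begin{thm}[Dunaisky--Krumm]\label{main_thm}
Let $\phi\in\Qbar(x)$ have degree two and a $4$-periodic critical point.
\begin{enumerate}[(a)]
\item If $\Aut(\phi)\neq1$, then $[\Q_\phi:\Q]$ equals $2$ or $6$. Consequently $\phi\notin\Q(x)$.
\item Let $\phi\in\Q(x)$. Then only one critical point of $\phi$ is $4$-periodic, and it is rational. If \eqref{hyp} holds and every rational periodic point of $\phi$ has period at most four, then $G(\phi,\Q)$ is one of {\rm I1, I2, I3, F1, F2}.
\end{enumerate}
\end{thm}

\subsection{Methods}
The proof in \cite{DK} computes an equation for the family in Milnor's moduli space, parametrizes it, and intersects it with the symmetry locus, all by machine. It then constructs dynatomic and trace curves, including a component of genus $24$, and ends with five rank computations and four runs of Chabauty software.

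We keep the case division of \cite{DK}, which leads to one elliptic curve and four hyperelliptic curves, but we reach these curves and treat them directly. Part (a) follows by iterating one point four times. The rationality of the critical point and the conditions for rational $3$- and $4$-cycles come from two invariants built from a quadratic and a cubic polynomial.

The main simplification concerns the ranks. Each hyperelliptic curve has a Weierstrass point whose $x$-coordinate $\theta$ is a square modulo $2$ in the ring of integers of $\Q(\theta)$. The units that occur in a $2$-descent therefore have logarithmic derivative zero modulo a prime above $2$. This condition, together with signs, bounds all four ranks by $1$; we need neither fundamental units nor the $2$-adic image of the descent map. Each curve also carries a rational divisor supported in a single residue disc, so Chabauty's method takes only a few lines.

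Beyond basic algebraic number theory and geometry, we use three standard inputs, each stated where it is needed: the $x-T$ map of Cassels \cite{Cassels,FPS,PS}, the $p$-adic integrals of Chabauty and Coleman \cite{Coleman,MP}, and the rational points of $X_1(11)$ \cite{BM}. The combination of descent with Strassman's theorem follows Flynn, Poonen and Schaefer \cite{FPS}. Logarithmic derivatives of units go back to Kummer, and rank bounds from units and congruences at $2$ appear for elliptic curves in Brumer and Kramer \cite{BK}.

\subsection{Outline}
Section \ref{param_section} proves part (a) and the first assertion of part (b). Section \ref{curves_section}, which is independent of it, determines the rational points on the four curves. Section \ref{portrait_section} deduces the list of portraits.

\section{Parametrization of maps with a $4$-cycle}\label{param_section}
The goal of this section is Proposition \ref{rationality}, which reduces the study of portraits to the maps $f_t$ with $t$ rational.

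\subsection{Normal form and automorphisms}\label{normal_section}
Let $c$ be a $4$-periodic critical point of $\phi$. Choose the coordinate in which its cycle is $0\mapsto\infty\mapsto1\mapsto\rho$, with $c=0$, and write $\rho=1/(1+t)$, so that $t\neq0,-1$. The map has a double pole at $0$, a zero at $\rho$, and the value $1$ at $\infty$. It is therefore $(z-\rho)(z-b)/z^2$ with $b\ne0$. The condition $1\mapsto\rho$ gives $b=(t-1)/t$, so $t\ne1$ and we obtain \eqref{ft}. The parameter $t=t(c)$ is determined by the cross-ratio of the orbit of $c$. Hence, if $\phi\in\Q(x)$, the assignment $c\mapsto t(c)$ is Galois-equivariant.

\begin{proof}[Proof of Theorem \ref{main_thm}(a)]
An automorphism permutes the two critical points. If it fixes $c$, then it fixes the four points of the orbit of $c$ and is trivial. So a nontrivial automorphism is an involution exchanging the critical points, and we may take it to be $z\mapsto-z$. Then $\phi$ is odd, and after conjugating by a scaling and possibly by $1/z$ it takes the form (cf.\ Milnor \cite{Milnor})
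\[\chi_l(z)=\frac l2\Big(z+\frac1z\Big).\]
The fixed points of $\chi_l$, counted with multiplicity, have multipliers $2/l$, $l-1$, $l-1$. Thus the conjugacy class determines $l$, and $\Q_\phi=\Q(l)$.

Both critical points $\pm1$ are $4$-periodic. The orbit of $1$ begins
\[1\mapsto l\mapsto\frac{l^2+1}2\mapsto\frac{l(l^4+2l^2+5)}{4(l^2+1)}\mapsto1+\frac{(l^2-1)(l^2+3)(l^6+2l^4+5l^2+8)}{8(l^2+1)(l^4+2l^2+5)},\]
where no denominator vanishes because $\infty$ is fixed. If $l^2=1$, the period is at most two. If $l^2=-3$, then $l$ has degree two. Otherwise $l^2$ is a root of $X^3+2X^2+5X+8$, which has no rational root. In that case $l^2$ has norm $-8$ from the cubic field $\Q(l^2)$, so it is not a square there, and $l$ has degree six.
\end{proof}

\subsection{Two invariants}
Write a quadratic map as $N/D$ with binary quadratic forms $N(X,Y)$ and $D(X,Y)$. Define a cubic form $\Phi_1$ and a quadratic form $\Phi_2$ by
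\[\Phi_1=XD-YN,\qquad \Phi_1\Phi_2=X\cdot D(N,D)-Y\cdot N(N,D).\]
Every $2$-periodic point is a root of $\Phi_2$. Put $R=\Res(N,D)$ and $\Delta_i=\disc\Phi_i$. Scaling $(N,D)$ by $u$ multiplies each of $R,\Delta_1,\Delta_2$ by $u^4$, and conjugating $(N,D)$ by a matrix multiplies each of them by the square of its determinant. Therefore
\[\Lambda=\frac{\Delta_2}R-2\qquad\text{and}\qquad M=\frac{\Delta_1+\Delta_2}{2R}+10\]
are conjugacy invariants. We evaluate them by placing a cycle in standard position, as is done in \cite{BCE}. Forms are written as polynomials in $z=X/Y$.

\begin{lem}\label{short_cycles}
Let $\phi$ be a quadratic map.
\begin{enumerate}[(a)]
\item If $\phi$ has a $2$-periodic critical point, then $\Lambda=-1$.
\item If $N,D$ have rational coefficients and $\phi$ has a rational $3$-periodic point, then $\Delta_2-4R$ is the square of a rational number.
\end{enumerate}
\end{lem}
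\begin{proof}
In (a), moving the critical point to $0$ and its image to $\infty$ gives the map $(\alpha z+\beta)/z^2$. Here $\Phi_2=-\beta z$ and $\Delta_2=R=\beta^2$.

In (b), moving the cycle to $0\mapsto\infty\mapsto1$ gives $N=(z-1)(z-\alpha)$ and $D=z(z-\beta)$ with $\alpha,\beta\in\Q$. Then
\[\Phi_2=(1-\beta)z^2-\big((1+\alpha)(1-\beta)+\alpha\big)z+\alpha,\qquad R=\alpha(\beta-1)(\beta-\alpha),\]
and $\Delta_2-4R=(1-\beta+\alpha\beta)^2$.
\end{proof}

Now consider any $4$-cycle, critical or not, and move it to $0\mapsto1\mapsto\infty\mapsto-t$, where $t\ne0,-1$. Starting the cycle one step later replaces the cross-ratio $-t$ by its inverse. In this coordinate the map is
\[\psi_{t,\kappa}(z)=\frac{(z+t)(\kappa-tz)}{(z-1)(z-t\kappa)}\]
for some $\kappa$, and $R=t\kappa(\kappa+1)(\kappa-t)(1+t)^2(1-t)$ is nonzero. Set
\[\xi(t)=\frac{(1+t)^2}t,\qquad n=\frac{t(\kappa+1)(\kappa-t)}{(1+t)\kappa}.\]

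\begin{lem}\label{four_cycle}
The invariants of $\psi_{t,\kappa}$ are
\begin{equation}\label{LM}
\Lambda=\frac{1+t}{1-t}\Big(n+\frac1n\Big),\qquad M=2\xi(t)+n-\frac1n.
\end{equation}
In particular, $\xi(t)$ is a root of
\begin{equation}\label{cubic}
X^3-MX^2+\tfrac14(M^2-\Lambda^2+4)X+\Lambda^2.
\end{equation}
\end{lem}
\begin{proof}
With $B=t-1-t\kappa$ and $B'=t-1+t^2/\kappa$, we have
\begin{align*}
\Phi_1&=z^3+Bz^2+\kappa B'z-t\kappa,\\
\Phi_2&=(1+t)\big(t(\kappa+1)z^2-(1+t)(n+1)\kappa z+t\kappa(\kappa-t)\big).
\end{align*}
Thus $\Delta_1/\kappa^2=(BB')^2-18tBB'-27t^2-4(\kappa B'^3-tB^3/\kappa)$. In terms of $j=\kappa-t/\kappa=(1+1/t)n+t-1$,
\begin{align*}
BB'&=(t-1)^2-t^3-t(t-1)j,\\
\kappa B'^3-tB^3/\kappa&=t^4(j^2+2t)+(t-1)\big((t-1)^2-3t^3\big)j+6t^2(t-1)^2.
\end{align*}
After removing the common factor $\kappa^2(1+t)^3$, the quantities $R$, $\Delta_2$, $\Delta_1$ become, respectively,
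\begin{gather*}
(1-t)n,\qquad (1+t)(n^2+1)+2(1-t)n,\\
(1-3t)n^2+(1-t)(4\xi-22)n+t-3,
\end{gather*}
where $\xi=\xi(t)$. This gives \eqref{LM}. Since $(1+t)^2/(1-t)^2=\xi/(\xi-4)$, it follows that $\Lambda^2(\xi-4)=\xi\big((M-2\xi)^2+4\big)$, which is the last assertion.
\end{proof}

The coordinate $1-(1+t)z$ turns $f_t$ into $\psi_{t,1/t}$. For this map $n=1-t^2$, the resultant $R=(1+t)^4(1-t)^2/t^2$ is a square, and the invariants are
\begin{equation}\label{LMt}
\Lambda(t)=(1+t)^2+\frac1{(1-t)^2},\qquad M(t)=5+2t+\frac2t-t^2-\frac1{1-t^2}.
\end{equation}

\subsection{Rationality of the critical cycle}
\begin{prop}\label{rationality}
Let $\phi\in\Q(x)$ be a quadratic map with a $4$-periodic critical point $c$. Then $c$ is the only such point and is rational, and $\phi$ is conjugate over $\Q$ to $f_t$ for some $t\in\Q\setminus\{0,\pm1\}$.
\end{prop}
\begin{proof}
It is enough to prove uniqueness, since $c$ and its orbit are then fixed by the Galois group. Suppose that both critical points are $4$-periodic, with parameters $t$ and $\tau$. If $t=\tau$, the two conjugations from $\phi$ to $f_t$ differ by a nontrivial automorphism, contrary to Theorem \ref{main_thm}(a). So $t\ne\tau$. The set $\{t,\tau\}$ is Galois-stable, so $s=2-t-\tau$ and $q=(1-t)(1-\tau)$ are rational. Dividing $\Lambda(t)-\Lambda(\tau)=0$ and $M(t)-M(\tau)=0$ by $t-\tau$ gives
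\[4-s+\frac s{q^2}=0,\qquad s-\frac2{1-s+q}-\frac{2-s}{q(4-2s+q)}=0.\]
The first equation forces $q^2\ne1$ and $s=4q^2/(q^2-1)$. The second then reads
\[2q^3UV-q(q^2-1)^2V+(q^4-1)U=0,\]
where $U=q^3-3q^2-q-1$ and $V=q^3-4q^2-q-4$. This polynomial in $q$ has leading coefficient $2$ and takes the values $1,\pm64$ at $q=0,\pm1$. It has no root modulo $3$, hence no rational root, a contradiction.
\end{proof}

\section{Four hyperelliptic curves}\label{curves_section}
In this section we find the rational points on the smooth projective curves $C_i:y^2=F_i(x)$, where
\begin{align*}
F_1&=(x-1)(x^5-x^4+6x^3-6x^2+5x-1)=(x^3-x^2+3x-1)^2-4x^3,\\
F_2&=x(x^5-2x^4+3x^3-2x^2-3x+4)=(x^3-x^2+x)^2-4x(x-1),\\
F_3&=x^6-2x^4+2x^3-3x^2+2x+1=(x^3-x-1)^2+4x^2(x-1),\\
F_4&=(x^2+x-1)(x^6-x^5-x^3+3x-1)=(x^4-x^2-1)^2+4x(x^2-1).
\end{align*}
The first three have genus $2$ and the last has genus $3$. Each has two rational points at infinity.

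\begin{prop}\label{points}
The $x$-coordinates of the affine rational points of $C_1$, $C_2$, $C_3$, $C_4$ form the sets $\{0,1,2\}$, $\{0,\pm1\}$, $\{0,1,-2\}$, $\{0,\pm1\}$, respectively.
\end{prop}

Let $G_i$ denote the displayed factor of $F_i$ of degree five or six, so $G_3=F_3$. The discriminants of $F_1,\dots,F_4$, obtained by Euclid's algorithm, are
\[2^{12}\cdot997,\qquad2^{12}\cdot17\cdot71,\qquad2^{12}\cdot19\cdot47,\qquad2^{16}\cdot5\cdot3461.\]
Each $F_i$ is given above in the form $h^2+4k$. Setting $y=2Y+h$ yields a projective model $\calC_i$ over $\Z$, with affine equation $Y^2+hY=k$ and the usual chart at infinity. It is smooth at $2$, since $h$ is coprime to $h'^2k+k'^2$ modulo $2$. It is regular at the odd primes, since the odd part of $\disc F_i$ is squarefree.

\subsection{Units modulo $2$}
Let $w$ be a root of the polynomial $m_i$ below, and put $K_i=\Q(w)$.
\[\renewcommand{\arraystretch}{1.2}
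\begin{array}{c|l|l|l}
i&m_i(w)&\disc m_i&\theta\\\hline
1&w^5+w^4-2w^2+w+1&2^4\cdot997&w^2\\
2&w^5-2w^4-w^3+4w^2+w-2&2^4\cdot17\cdot71&w^2/(w^2-1)\\
3&w^6-3w^4-2w^3+2w^2+2w+1&2^6\cdot19\cdot47&1-w^2\\
4&w^6+w^5-2w^4-3w^3+w+1&2^4\cdot3461&1-w^2
\end{array}\]
If $w$ is treated as a variable, the numerator of $G_i(\theta)$ is $\pm m_i(w)m_i(-w)$. So $\theta$ is a root of $G_i$. The feature we shall exploit is that $\theta$ depends only on $w^2$.

\begin{lem}\label{fields}
Let $i\in\{1,2,3,4\}$.
\begin{enumerate}[(a)]
\item The polynomial $m_i$ is irreducible and has exactly four non-real roots. The field $K_i$ equals $\Q(\theta)$, has ring of integers $\Z[w]$, and has class number one.
\item Consider the units $\varepsilon$ of $\Z[w]$ such that $\varepsilon\gamma^2\in\Z[\theta]$ for some $\gamma\in\Z[w]$ prime to $2$. Up to sign and squares, their number is at most $2,2,1,2$ for $i=1,2,3,4$, respectively.
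\end{enumerate}
\end{lem}
\begin{proof}
We use the following data, in which $\pi$ is irreducible modulo $2$.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|l}
i&\pi&m_i\bmod2&m_i\bmod\pi&\text{some units}\\\hline
1&w+1&\pi^5&-2&w\\
2&w^2-w-1&w\pi^2&2w&w+1\\
3&w^3-w^2-1&\pi^2&-2&w,\ w+1,\ w^2-w-1\\
4&w^2+w+1&\pi^3&2w^2&w,\ w+1
\end{array}\]
The last column is justified by the values $m_i(0)$ and $m_i(-1)$, and by the congruence $m_3\equiv-w$ modulo $w^2-w-1$.

(a) If $m_i$ were a product of two monic factors, both divisible by $\pi$ modulo $2$, its remainder modulo $\pi$ would be divisible by $4$. Since $m_2$ has no rational root, it follows that every $m_i$ is irreducible. No $m_i$ is an even polynomial, so $K_i=\Q(w^2)=\Q(\theta)$.

The table shows that $\F:=\Z[w]/(\pi)$ is the field with $2^{\deg\pi}$ elements. The maximal ideals of $\Z[w]$ above $2$ are thus $(\pi)$ and, for $i=2$, also $(w)$. They are principal, and the odd part of $\disc m_i$ is squarefree, so $\Z[w]$ is the ring of integers.

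As $\disc m_i>0$, there are either no or four non-real roots. The mean of the squares of the roots is $\frac15,\frac65,1,\frac56$ in the four cases. If all roots were real, it would exceed their geometric mean, which is $1,4^{1/5},1,1$. So there are four non-real roots.

The Minkowski bounds are therefore less than $8,9,6,6$. Listing the roots of $m_i$ modulo $3,5,7$ shows that the only primes of odd norm below these bounds are one of norm $5$ and one of norm $7$ in $K_1$, and one of norm $7$ in $K_2$. These are principal, because $w^2+1$ and $2w-1$ in $K_1$, and $3w-2$ in $K_2$, have absolute norms $20$, $35$ and $28$.

(b) Since $\pi^2$ divides $m_i$ modulo $2$, differentiation with respect to $w$ gives a well-defined derivation $\partial:\Z[w]\to\F$. It kills squares. It also kills $\theta$ (for $i=2$, note that $w^2-1$ is a unit), and hence all of $\Z[\theta]$. On elements prime to $\pi$, the map $\lambda(\alpha)=\partial\alpha/\alpha\in\F$ turns products into sums. Every unit $\varepsilon$ as in the statement therefore has $\lambda(\varepsilon)=0$.

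By Dirichlet's theorem, the units modulo sign and squares form an $\F_2$-space of dimension $2,2,3,3$. On the units in the table, $\lambda$ is nonzero for $i=1,2$. It takes the values $w^2+w$, $w^2$, $w^2+1$ for $i=3$, and the values $w+1$, $w$ for $i=4$. So $\lambda$ has rank at least $1,1,3,2$, and its kernel has dimension at most $1,1,0,1$.
\end{proof}

\subsection{Mordell--Weil ranks}
Let $J_i$ be the Jacobian of $C_i$; we omit the index where possible. Put $L=\Q[T]/(F)$. Every point of $J(\Q)$ is the class of a rational divisor $\calD=\sum n_PP$ that avoids the points at infinity and the points with $y=0$. The rule $\calD\mapsto\prod(x(P)-T)^{n_P}$ defines a homomorphism
\[\delta:J(\Q)\to L^*/\Q^*L^{*2}\]
\cite[Propositions 1 and 2]{FPS}. The index of $2J(\Q)$ in $\ker\delta$ is at most $2$ \cite[\S11]{PS}, and it is $1$ if $F$ is a sextic with a rational root \cite[Proposition 5]{FPS}.

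The next lemma is a variant of \cite[Proposition 3]{FPS}.

\begin{lem}\label{representative}
Every element of $\delta(J(\Q))$ is represented by $a(T)$ for some $a\in\Z[x]$ with the following properties.
\begin{enumerate}[(a)]
\item In each field factor of $L$, the element $a(T)$ generates the square of an ideal prime to $2$.
\item The polynomial $a$ does not change sign on any interval where $F<0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be the finite set of closed points of $\calC$ that lie above a prime dividing $\disc F$ and satisfy $F(x)=0$ or $x=\infty$. Since $\calC$ is regular and projective, the closure of $\calD$ is principal on the semilocal ring of $\Sigma$. Subtracting a principal divisor, we may therefore assume that this closure misses $\Sigma$. Let $a$ be a primitive integral multiple of $\prod(x-x(P))^{|n_P|}$. Then $a(T)$ represents $\delta(\calD)$ and is prime to $\disc F$.

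Let $E$ be the completion of a field factor of $L$ at a prime not dividing $\disc F$, and let $\alpha\in E$ be the image of $T$. By Gauss's lemma, $a$ is a unit times a product of norms $N_{E'/E}(vx-u)$. Here $E'/E$ is finite, $u$ and $v$ are coprime integers of $E'$, and $u/v$ is the $x$-coordinate of a point of $C(E')$. The nonzero square $v^{\deg F}F(u/v)$ is the product of $u-\alpha v$ and an integral cofactor. Since $\alpha$ is a simple root of the reduction of $F$, one of these two factors is a unit. So $u-\alpha v$ has even valuation, and so does $a(\alpha)$. This proves (a).

If $x_0$ is real and $F(x_0)<0$, the two points above $x_0$ are complex conjugates. They have the same multiplicity in $\calD$, so $a$ vanishes to even order at $x_0$. This proves (b).
\end{proof}

\begin{prop}\label{rank}
Each group $J_i(\Q)$ has rank at most $1$.
\end{prop}
\begin{proof}
In the four cases, $L$ is $\Q\times K_1$, $\Q\times K_2$, $K_3$, or $\Q(\sqrt5)\times K_4$. All these fields have class number one. For $a$ as in Lemma \ref{representative}, we can thus write $a(T)=\varepsilon\gamma^2$, where $\varepsilon$ is a unit and $\gamma$ is integral and prime to $2$. The component of $\varepsilon$ in $K_i$ is one of the units counted in Lemma \ref{fields}(b).

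This component determines the other one, if there is one, modulo squares. Indeed, a unit of $\Q$ or $\Q(\sqrt5)$ is determined modulo squares by its signs. By Lemma \ref{representative}(b), it suffices to see that each root of $F/G$ is joined to a real root of $G$ by an interval on which $F<0$. For $i=1,2$ this holds because $F$ has just two real roots. For $i=4$ it holds because the two real roots of $G$ lie in $(-\frac32,-1)$ and $(0,\frac12)$, hence between the roots of $x^2+x-1$.

Since $a$ may be replaced by $-a$, the group $\delta(J_i(\Q))$ has order at most $2,2,1,2$. Hence $J_i(\Q)/2J_i(\Q)$ has order at most $2,2,2,4$. For $i=4$, the factor $x^2+x-1$ gives a rational point of order two on $J_4$, and the bound follows in this case as well.
\end{proof}

\subsection{Rational points}
Let $C=C_i$ have genus $g$, let $p$ be a prime at which $\calC$ is smooth, and let $\Omega$ be the $\Z_p$-span of the differentials $x^jdx/y$ with $0\le j<g$. We use the following facts \cite{Coleman,MP}. For $\omega\in\Omega$ and a divisor $\calD$ of degree zero, there is an integral $\int_{\calD}\omega$ which is bilinear, depends only on the class of $\calD$, and lies in $\Q_p$ when $\calD$ is rational. Between two points of one residue disc, possibly defined over an extension of $\Q_p$, it is computed by integrating power series term by term.

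Let $\calA\subseteq\Omega$ be the annihilator of $J(\Q)$. By Proposition \ref{rank} it is the kernel of one linear form, so its image in $\Omega/p\Omega$ has dimension at least $g-1$.

\begin{lem}\label{zeros}
Let $P\in C(\Q)$, let $z$ be a local parameter at $P$ that reduces to a local parameter modulo $p$, and let $\omega=(a_0+a_1z+\cdots)\,dz\in\calA$. The number of rational points in the residue disc of $P$ is at most
\begin{enumerate}[(a)]
\item one, if $a_0$ is a unit and either $p$ is odd or $p=2$ and $a_1$ is even;
\item two, if $p=2$ and $a_0$ is a unit, or if $p=3$, $a_1$ is a unit, and $3\mid a_2$;
\item three, if $p\ge5$ and $a_2$ is a unit.
\end{enumerate}
\end{lem}
\begin{proof}
The $a_k$ lie in $\Z_p$, and with $z=pu$ the rational points give zeros $u\in\Z_p$ of $\sum_{k\ge1}a_{k-1}(p^k/k)u^k$. By Strassman's theorem, the number of zeros is at most the last index at which a coefficient has minimal valuation. The valuations of $p^k/k$ are $1,1$ and then at least $2$ if $p=2$. They are $1,2,2$ and then at least $4$ if $p=3$, and $1,2,3$ and then at least $4$ if $p\ge5$.
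\end{proof}

\begin{proof}[Proof of Proposition \ref{points}]
The listed values of $x$ do occur. In genus two, fix $\omega\in\calA$ with nonzero reduction $\bar\omega$. The divisor of $\bar\omega$ is a single fiber of the map $x$.

\smallskip
\emph{The curve $C_1$, with $p=7$.} We first show that every rational point has $x\equiv0,1,2$ or $\infty$ modulo $7$. Let $x=u/v$ in lowest terms with $7\nmid uv$, and let $h=x^3-x^2+3x-1$. The integers $v^3(h\pm y)/2$ have product $(uv)^3$, and their sum $v^3h$ is prime to $uv$. They are therefore coprime, and so both are cubes. The nonzero cubes modulo $7$ are $\pm1$, whence $h\equiv\pm(1+x^3)$. For $x\equiv3,4,5,6$ we have $h\equiv5,3,2,1$ and $1+x^3\equiv0,2,0,0$, so these classes do not occur.

The points $(2,\pm7)$ share a residue disc. By Lemma \ref{zeros}(a), $\bar\omega$ vanishes at its center, which is a Weierstrass point modulo $7$. So $\bar\omega$ has a double zero there and no other zero. By Lemma \ref{zeros}(c), this disc has at most three rational points. They are paired off by $y\mapsto-y$, as the only rational root of $F_1$ is $1$, so there are exactly two. The discs with $x\equiv0,1,\infty$ contain the points $(0,\pm1)$, $(1,0)$ and the points at infinity, and by Lemma \ref{zeros}(a) no others.

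\smallskip
\emph{The curve $C_2$, with $p=5$.} For $H=x^3-x^2-2x+1$ we have
\[F_2=H^2+(x^2-1)(6x^2-8x+1).\]
Let $P_1,P_2$ be the conjugate points with $6x^2-8x+1=0$ and $y=H(x)$. Their coordinates $z=x+1$ are the roots $z_1,z_2$ of $6z^2-20z+15$, and have valuation $\frac12$. So both points lie in the residue disc of $P=(-1,1)$. We have $z_1+z_2=\frac{10}3$ and $z_1^2+z_2^2=\frac{55}9$. For $k\ge3$, the rational number $(z_1^k+z_2^k)/k$ has valuation at least $\frac32$, hence at least $2$. Integrating $\omega$ over the rational divisor $P_1+P_2-2P$ gives
\[\tfrac{10}3a_0+\tfrac{55}{18}a_1\equiv0\pmod{25},\qquad\text{that is,}\qquad2a_0+a_1\equiv0\pmod5.\]
Write $\omega=(\alpha+\beta z)\,dz/y$. Since $y=1-12z+\cdots$, we have $a_0=\alpha$ and $a_1=12\alpha+\beta$, so $\beta\equiv\alpha$. Thus $\bar\omega$ vanishes only above $x=-2$. Neither $F_2(-2)=172$ nor $F_2(2)=28$ is a square modulo $5$. Hence the only residue discs defined over $\F_5$ are those of $(0,0)$, the four points $(\pm1,\pm1)$, and the points at infinity. Lemma \ref{zeros}(a) applies to each of them.

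\smallskip
\emph{The curve $C_3$, with $p=3$.} The points $(1,1)$ and $(-2,1)$ share a residue disc, so $\bar\omega$ is a nonzero multiple of $z\,dz/y$, where $z=x-1$. Since $F_3'(1)=0$, we have $y=\pm1+O(z^2)$ at $(1,\pm1)$. So $a_1$ is a unit and $3\mid a_2$ at these points. By Lemma \ref{zeros}(b), the rational points with $x\equiv1$ are $(1,\pm1)$ and $(-2,\pm1)$. Lemma \ref{zeros}(a) applies at $(0,\pm1)$ and at infinity, and $F_3(-1)=-7$ is not a square modulo $3$.

\smallskip
\emph{The curve $C_4$, with $p=2$.} There are six residue discs, two above each of $x=0,1,\infty$, with parameters $z=x$, $x-1$, $1/x$. Since $y\equiv x^4+x^2+1$ modulo $2$, the form $\omega=(\alpha+\beta x+\gamma x^2)\,dx/y$ has
\[(a_0,a_1)\equiv(\alpha,\beta),\qquad(\alpha+\beta+\gamma,\beta),\qquad(\gamma,\beta)\pmod2\]
in the three cases. The points $(1,-1)$ and $(-1,-1)$ both have $Y=0$, so they share a disc. For $\omega\in\calA$, integrating from one to the other gives $-2a_0+2a_1\equiv0\pmod4$, that is, $\alpha\equiv\gamma\pmod 2$. The reduction of $\calA$ has dimension at least two, so it is the whole plane $\alpha=\gamma$.

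Taking $(\alpha,\beta,\gamma)\equiv(1,0,1)$ in Lemma \ref{zeros}(a), we see that each disc above $0$ or $\infty$ has just one rational point. Taking $(\alpha,\beta,\gamma)\equiv(0,1,0)$ in Lemma \ref{zeros}(b), we see that each disc above $1$ has just two. These are the eight points with $x\in\{0,\pm1,\infty\}$.
\end{proof}

\section{Portraits of the maps $f_t$}\label{portrait_section}
We now apply Proposition \ref{points} to the maps $f_t$. Throughout the section, $t\in\Q\setminus\{0,\pm1\}$.

\subsection{Cycles and preimages}
By Proposition \ref{rationality}, $0$ is the only critical point on the cycle $0\mapsto\infty\mapsto1\mapsto\rho$. So each of $0,1,\rho$ has a second preimage, which is not periodic. These preimages are, respectively,
\[b=\frac{t-1}t,\qquad Q=\frac{t-1}{t^2+t-1},\qquad A=\frac{t-1}{t^2},\]
and together with the cycle they form a copy of I1.

For $v\in\Q\setminus\{1\}$, the preimages of $v$ are the roots of $(1-v)z^2-(\rho+b)z+\rho b$. The discriminant of this quadratic, multiplied by $t^2(t+1)^2$, is
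\[d(v)=(t^2-t-1)^2+4t(t^2-1)v.\]

\begin{prop}\label{restrictions}
The following hold unconditionally.
\begin{enumerate}[(a)]
\item Neither $A$ nor $Q$ has a rational preimage under $f_t$.
\item If $f_t$ has a rational fixed point $z$, then $t=1/6$ and $z=2$.
\item The map $f_t$ has no rational $3$-cycle.
\item The critical cycle is the only rational $4$-cycle of $f_t$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) We have $d(A)=F_2(t)/t^2$ and $d(Q)=F_4(t)/(t^2+t-1)^2$. By Proposition \ref{points}, neither is a square.

(b) A fixed point $z$ is different from $0,1,\infty$, and satisfies
\[z(z^2-z+1)\,t^2+(z-1)(z^2+1)\,t-(z-1)=0.\]
The discriminant with respect to $t$ is $F_1(z)$, so $z=2$ by Proposition \ref{points}. The equation then becomes $(6t-1)(t+1)=0$.

(c) Suppose there is a rational $3$-cycle. Since $R$ is a square, Lemma \ref{short_cycles}(b) shows that $\Lambda(t)-2=(t^4-4t^2+4t)/(1-t)^2$ is a square. So $x=1/t$ gives a rational point of $y^2=4x^3-4x^2+1$. This curve is $X_1(11)$, whose affine rational points all have $x\in\{0,1\}$ \cite{BM}. This is a contradiction.

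(d) Another rational $4$-cycle would give a conjugation from $f_t$ to a map $\psi_{\tau,\kappa}$ with $\tau,\kappa\in\Q$. Suppose first that $\xi(\tau)=\xi(t)$. Then $\tau=t^{\pm1}$, and we may choose the starting point of the cycle so that $\tau=t$. By \eqref{LM}, the maps $\psi_{t,\kappa}$ and $\psi_{t,1/t}$ have the same values of $n\pm1/n$. Hence $n=1-t^2$, which means that $(t\kappa-1)(\kappa+t^2)=0$. Then $\psi_{t,\kappa}$ has a double pole at $1$ or a double zero at $-t$. So the second cycle is critical, contrary to Proposition \ref{rationality}.

Thus $\xi(\tau)$ and $\xi=\xi(t)$ are distinct roots of the cubic \eqref{cubic}, and $\xi(\tau)$ is a rational root of the quadratic $X^2-(M-\xi)X-\Lambda^2/\xi$. By \eqref{LMt},
\[M-\xi=-\frac{t^5-t^4-4t^3+2t+1}{t(t^2-1)},\qquad\frac{\Lambda^2}\xi=\frac{t(t^4-2t^2+2)^2}{(t+1)^2(t-1)^4}.\]
The discriminant of the quadratic, multiplied by $t^2(t+1)^2(t-1)^4$, is
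\[(t-1)^2(t^5-t^4-4t^3+2t+1)^2+4t^3(t^4-2t^2+2)^2=(t^3+1)^2F_3(t).\]
So $F_3(t)$ is a square, and $t=-2$ by Proposition \ref{points}. The roots of the quadratic are then $X=-25/18$ and $X=-16/9$, for which $X(X-4)$ equals $97\cdot(5/18)^2$ and $13\cdot(8/9)^2$. This is impossible, because $\xi(\tau)(\xi(\tau)-4)=(\tau-1/\tau)^2$ is a square.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm}(b)}
Proposition \ref{rationality} gives the first assertion and allows us to take $\phi=f_t$. Assume \eqref{hyp}, and assume that no rational cycle of $f_t$ has length greater than four. By Proposition \ref{restrictions}, every component of $G(f_t,\Q)$ contains the critical cycle, a $2$-cycle, or a fixed point.

Consider the component of the critical cycle. Of its three leaves, only $b$ can have a rational preimage. The polynomial $d(b)=t^4+2t^3-5t^2-2t+5$ has no rational root, so $b$ has either no rational preimage or two. By \eqref{hyp}, these have no rational preimages in turn. This component is therefore I1 or I2.

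There is at most one $2$-cycle, because $\Phi_2$ is quadratic. It contains no critical point, by Lemma \ref{short_cycles}(a) and the inequality $\Lambda(t)>0$. If it is rational, each of its points thus has a second rational preimage, and by \eqref{hyp} its component is $\Gamma_2$.

If $t\ne1/6$, there is no rational fixed point, and so the portrait is I1, I2, I3 or F2.

Finally, let $t=1/6$. Neither $d(b)=5881/6^4$ nor $\Delta_2/R=\Lambda+2=4321/30^2$ is a square. So $b$ has no rational preimage and there is no rational $2$-cycle. The fixed point $2$ has second preimage $15/7$, and $d(15/7)=-119/6^4<0$. Hence the portrait is F1. \qed

\begin{rem}
The third curve in \cite{DK} parametrizes the maps for which both the $2$-cycle and the preimages of $b$ are rational. Knowledge of its rational points shows that F2 occurs only for $t=5/2$, but it has no bearing on the list of portraits.
\end{rem}

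\end{document}
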